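\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}

\newcommand{\CPo}{{\mathbb{CP}}{}^{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title[Arbitrary signature via double covers]
{Lefschetz fibrations with arbitrary signature via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Baykur and Hamada that simply-connected minimal symplectic Lefschetz fibrations over the $2$--sphere realize every signature, and both spin types when the signature is divisible by $16$. The proof works in every odd fiber genus $g\geq 9$. Its main ingredient is a holomorphic spin Lefschetz fibration with signature zero, obtained as a double cover of a ruled surface blown up at six points.
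\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson and Gompf \cite{Donaldson, GompfStipsicz}, closed symplectic $4$--manifolds can be studied, up to blow-ups, through Lefschetz fibrations over the $2$--sphere. For two decades such fibrations were expected to have negative signature. Baykur and Hamada \cite[Theorem~A]{BaykurHamada} disproved this by realizing every signature and every admissible spin type, in fiber genus $9$ and in arbitrarily high genera. The purpose of this note is to give a short proof of their theorem, in the following form:

\begin{thma}
Let $g\geq 9$ be odd and let $\sigma\in\Z$. There are infinitely many relatively minimal genus--$g$ symplectic Lefschetz fibrations over the $2$--sphere whose total spaces have signature $\sigma$ and are simply-connected, minimal, non-spin and pairwise non-homeomorphic. If $16$ divides $\sigma$, the same holds with ``spin'' in place of ``non-spin''.
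\end{thma}

The difficulty lies in finding one spin fibration with signature zero. In \cite{BaykurHamada} it is given by a relation among $48$ Dehn twists, bred in stages from relations in genus $1$, $2$ and $3$. To prove that it is spin, the authors compute the homology classes of all the vanishing cycles, and follow a marked point through the construction to see that the fiber class is primitive. More recently \cite[Theorem~C]{BaykurHamada2}, they bred the same genus--$3$ relation differently and realized every signature in every odd genus $g\geq 7$. We do not reach genus $7$, but we can replace the breeding by a single branched cover:

\begin{thmb}
For every odd $g\geq 9$ there is a genus--$g$ holomorphic Lefschetz fibration $X_0\to\CPo$ such that $X_0$ is spin and $\sigma(X_0)=0$.
\end{thmb}

The surface $X_0$ is easy to describe. Let $u\colon C\to\CPo$ be a double cover whose branch set contains the vertices $0,\infty,\pm1,\pm i$ of the octahedron, and let $r_1,\dots,r_6$ be the conjugates of
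\[ R(x)=\frac{-4x}{x^4+3} \]
under the rotations of the octahedron. The union of the six curves $u(p)=r_j(x)$ in $\CPo\times C$ has six singular points, each of multiplicity $10$. Blow these up, and let $X_0$ be the double cover branched along the proper transform. The signature and the spin structure are then read off from the standard formulas for double covers.

The method has classical precedents. Beauville and Tan \cite{Beauville, Tan} obtained semistable fibrations over $\CPo$ as double covers branched along graphs of rational functions. Xiao and Chen \cite{Xiao, Chen} used very singular branch curves with polyhedral symmetry to get surfaces with positive signature, and Persson, Peters and Xiao \cite{PerssonEtal} found spin ones; see also Remark~\ref{Holomorphic}. What appears to be new is the configuration above, which reaches signature zero in genus $9$ while keeping all fibers reduced and nodal. Our passage from Theorem~B to Theorem~A follows the plan of \cite{BaykurHamada}, from which we take the use of twisted fiber sums, of the lantern relation, and of the Arf invariant to match spin structures. We shorten it with a familiar device (cf.\ \cite{ABKP}): a positive relation $t_c\,W=1$ lets one trade $t_c^{-1}$ for the positive word $W$.

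Section~\ref{sec:spin} explains how to glue fibrations while keeping track of signatures and spin structures. Theorem~B is proved in Section~\ref{sec:zero} and Theorem~A in Section~\ref{sec:proof}. No result of \cite{BaykurHamada} or \cite{BaykurHamada2} is used.

\bigskip
\noindent \textit{Conventions:} Manifolds are smooth and oriented, and $\Sigma_g$ is the closed connected surface of genus $g$. Fibrations have fiber $\Sigma_g$ with $g\geq 2$, at least one critical point, and base $S^2$ unless we say otherwise. An \emph{achiral} Lefschetz fibration may have negative critical points as well as positive ones. Its \emph{mirror} is obtained by reversing the orientations of the total space and the base; this changes the sign of every critical point and of the signature. Critical values are distinct, except that a holomorphic Lefschetz fibration may have several nodes in one fiber. Before using such a fibration in a smooth construction, we separate its critical values by a small perturbation of the map. For background see \cite{GompfStipsicz, FarbMargalit, BHPV}.

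\section{Spin structures on achiral Lefschetz fibrations} \label{sec:spin}

In this section we recall three standard facts on spin structures, and then describe the gluing operation used in the proof of Theorem~A.

Spin structures on $\Sigma_g$ correspond to quadratic forms, that is, to functions $q\colon H_1(\Sigma_g;\Z_2)\to\Z_2$ with $q(a+b)=q(a)+q(b)+a\cdot b$ \cite{Johnson}. The Arf invariant is $\Arf(q)=\sum_i q(\alpha_i)\,q(\beta_i)$, for any symplectic basis $\{\alpha_i,\beta_i\}$. By a \emph{spin fibration} we mean an achiral Lefschetz fibration with a chosen spin structure on its total space $X$. This restricts to a quadratic form $q$ on each regular fiber. Since the set of regular values is connected, $\Arf(X):=\Arf(q)$ does not depend on the fiber. The mirror of $X$ is a spin fibration with the same form $q$.

\begin{enumerate}[label=(S\arabic*)]
\item \label{S1} In a spin fibration, $q(c)=1$ for every vanishing cycle $c$, because $c$ bounds a disk whose framing differs from the fiber framing by $\pm1$ \cite{StipsiczSpin}. In particular $c$ is non-separating.
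\item \label{S2} On a compact connected surface with at most one boundary component, two quadratic forms with the same Arf invariant are related by an orientation-preserving diffeomorphism \cite{Arf, Johnson}.
\item \label{S3} A square root of the canonical bundle of a complex manifold determines a spin structure. For a square root $\theta$ on a compact Riemann surface, the Arf invariant is $h^0(\theta)$ mod $2$ \cite{Atiyah, Mumford, Johnson}.
\end{enumerate}

We need the following well-known refinement of \ref{S2}.

\begin{lemma} \label{matching}
Let $q,q'$ be quadratic forms on $\Sigma_g$, $g\geq 2$, with the same Arf invariant, and let $c,c'$ be simple closed curves with $q(c)=q'(c')=1$. Then there is an orientation-preserving diffeomorphism $\phi$ with $\phi(c)=c'$ and $\phi^*q'=q$.
\end{lemma}

\begin{proof}
As $c$ is non-separating, some simple closed curve $b$ meets it once. We can arrange that $q(b)=1$. Indeed, a one-holed torus disjoint from $b\cup c$ contains a simple closed curve $e$ with $q(e)=1$, since $q$ cannot vanish on all three of its non-zero classes; if $q(b)=0$, band sum $b$ with $e$ along an arc missing $c$. Now $q$ equals $1$ on all three non-zero classes of the one-holed torus $T$ that is a neighborhood of $b\cup c$. Choose $T'\supset c'$ in the same way. Any orientation-preserving diffeomorphism $(T,c)\to(T',c')$ matches the two forms. The forms on the complements of $T$ and $T'$ have equal Arf invariants, so \ref{S2} provides the required extension.
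\end{proof}

\begin{lemma} \label{gluing}
Let $X,X'$ be genus--$g$ achiral Lefschetz fibrations, let $N\subset X$ and $N'\subset X'$ be preimages of closed disks with no critical values on their boundaries, and let $\phi$ be an orientation-preserving diffeomorphism from a fiber in $\partial N$ to a fiber in $\partial N'$. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ and $N'$ contain no critical points, or
\item each contains exactly one critical point, negative in $N$ and positive in $N'$, and $\phi$ matches the two vanishing cycles.
\end{enumerate}
Then $X\setminus\operatorname{int}N$ and $X'\setminus\operatorname{int}N'$ can be glued by an extension of $\phi$ to form an achiral Lefschetz fibration $Z$ with $\sigma(Z)=\sigma(X)+\sigma(X')$. If $X$ and $X'$ are spin fibrations and $\phi$ matches their quadratic forms, then their spin structures glue to one on $Z$.
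\end{lemma}

\begin{proof}
A Lefschetz fibration over a disk with one critical point is determined by its vanishing cycle \cite{Kas}, \cite[\S8.2]{GompfStipsicz}. So in both cases $\phi$ extends to an isomorphism $\Phi$ from the mirror of $N$ to $N'$, and we glue by $\Phi|_{\partial N}$. Since $\sigma(N')=-\sigma(N)$, Novikov additivity gives the signature.

Up to homotopy, $N$ is a fiber with at most one $2$--cell attached, so the restriction $H^1(N;\Z_2)\to H^1(\Sigma_g;\Z_2)$ is injective. Hence a spin structure on $N$ is determined by its quadratic form. If $\phi$ matches the forms, then $\Phi$ matches the spin structures on $N$ and $N'$, and therefore those on their boundaries.
\end{proof}

Case (a) is the usual fiber sum. Case (b) replaces a negative critical point of $X$ with all but one of the critical points of $X'$.

\section{Holomorphic Lefschetz fibrations with signature zero} \label{sec:zero}

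We first compute the invariants of a family of double covers. We then choose the branch curve in two ways: once to prove Theorem~B, and once to get a fibration with signature $-16$.

\subsection{Double covers of blown-up ruled surfaces} \

Let $u\colon C\to\CPo$ be a double cover, where $C$ is a smooth curve of genus $\gamma\geq 2$. Let $r_1,\dots,r_6\colon\CPo\to\CPo$ be distinct non-constant rational functions whose degrees add up to $d$, and set
\[ B_j=\{(x,p)\in\CPo\times C \mid u(p)=r_j(x)\}. \]
Note that $B_j$ can be singular at $(x,p)$ only if $x$ is a critical point of $r_j$ and $p$ is a ramification point of $u$. Let $Y$ be the blow-up of $\CPo\times C$ at $n\geq 1$ distinct points, at which $B_1+\dots+B_6$ has multiplicities $m_1,\dots,m_n$, and let $B\subset Y$ be the proper transform of $B_1+\dots+B_6$. The projection $Y\to\CPo$ has $n$ critical points, namely one node on each exceptional curve.

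\begin{prop} \label{cover}
Suppose that $B$ is smooth and avoids these $n$ nodes, and that $d\equiv 0$ and all $m_i\equiv 2 \pmod 4$. Then there is a double cover $\pi\colon X\to Y$ branched along $B$ such that the composite $f\colon X\to\CPo$ is a holomorphic Lefschetz fibration of genus $2\gamma+5$. It has a spin structure with $\Arf(X)=1$, and
\begin{equation} \label{signature}
\sigma(X)=-12d+\sum_{i=1}^n\Big(\frac{m_i^2}{2}-2\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix a ramification point $p_0$ of $u$. Then $2p_0$ is a fiber of $u$, and $K_C\sim(2\gamma-2)p_0$. Write $C$ and $S$ for the pull-backs to $Y$ of the divisors $\{x\}\times C$ and $\CPo\times\{p_0\}$, and $E_i$ for the exceptional curves. Up to linear equivalence,
\[ B=d\,C+12S-\sum m_iE_i, \qquad K_Y=-2C+(2\gamma-2)S+\sum E_i. \]
Thus $B=2L$ for $L=\frac d2\,C+6S-\sum\frac{m_i}{2}E_i$. The pair $(B,L)$ defines a smooth double cover $\pi\colon X\to Y$, which satisfies
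\[ \pi_*\cO_X=\cO_Y\oplus\cO_Y(-L), \qquad K_X=\pi^*(K_Y+L), \qquad \sigma(X)=2\sigma(Y)-\tfrac12B^2; \]
see \cite[\S I.17]{BHPV} and \cite{Hirzebruch}. Since $\sigma(Y)=-n$ and $B^2=24d-\sum m_i^2$, we get \eqref{signature}.

\smallskip
\noindent\textit{\underline{Critical points}}: Over $Y\setminus B$ the map $\pi$ is a local biholomorphism, so the critical points of $f$ there are the $2n$ nodes lying over those of $Y\to\CPo$. Along $B$ the projection $Y\to\CPo$ is a submersion. Every component of $B$ has degree $1$ or $2$ over $\CPo$, so at each of its points $B$ is either transverse or simply tangent to the fiber. Accordingly, in suitable local coordinates $(x,z)$, with $x$ the projection, $X$ is given by $t^2=z$ or by $t^2=x-z^2$. In the first case $f$ is a submersion, and in the second $f=t^2+z^2$. Hence $f$ is a Lefschetz fibration. A regular fiber $F$ is a double cover of $C$ branched at $12$ points, so it is connected and has genus $2\gamma+5$.

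\smallskip
\noindent\textit{\underline{Spin structure}}: By the congruences on $d$ and $m_i$, we have $K_Y+L=2\Theta$ for the integral divisor
\[ \Theta=\frac{d-4}{4}\,C+(\gamma+2)S-\sum\frac{m_i-2}{4}\,E_i. \]
So $\pi^*\Theta$ is a square root of $K_X$, and defines a spin structure on $X$. Its restriction $\theta$ to $F$ is the pull-back of $(\gamma+2)p_0$. As $L$ restricts to $6p_0$ on $C$, we have
\[ h^0(F,\theta)=h^0\big(C,(\gamma+2)p_0\big)+h^0\big(C,(\gamma-4)p_0\big). \]
The two divisors on the right add up to $K_C$, so by Riemann--Roch the two terms differ by $(\gamma+2)-\gamma+1=3$. Their sum is therefore odd, and $\Arf(X)=1$ by \ref{S3}.
\end{proof}

\subsection{A spin fibration with signature zero} \label{SecZero} \

\begin{proof}[Proof of Theorem~B]
Let $V=\{0,\infty,\pm1,\pm i\}$ be the vertex set of a regular octahedron in the Riemann sphere, and let $w^*=-1/\overline{w}$ denote the antipode of $w$. The rotations of the octahedron are M\"obius transformations which commute with the antipodal map and act transitively on $V$. Write $g=2\gamma+5$. Since $\gamma\geq 2$, we can choose $u\colon C\to\CPo$ so that its $2\gamma+2$ branch points include $V$.

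The function $R(x)=-4x/(x^4+3)$ has degree $4$, and
\[ R'(x)=\frac{12(x^4-1)}{(x^4+3)^2}. \]
So its critical points are $\pm1,\pm i$, with local degree $2$, and $\infty$, with local degree $3$. It sends each of these five points to its antipode, and it fixes $0$. For each $v\in V$, choose a rotation $\tau_v$ of the octahedron with $\tau_v(0)=v$, and put $r_v=\tau_v\circ R\circ\tau_v^{-1}$. Then
\begin{enumerate}[label=(\roman*)]
\item the critical points of $r_v$ are the five vertices $w\neq v$, each with local degree $2$ or $3$;
\item $r_v(w)=w^*$ for these five vertices, whereas $r_v(v)=v$.
\end{enumerate}
By (i) the six functions $r_v$ are distinct. Any two of their graphs have intersection number $4+4=8$ in $\CPo\times\CPo$. The graphs of $r_v$ and $r_{v'}$ are tangent at the four points $(w,w^*)$ with $w\in V\setminus\{v,v'\}$, and this accounts for all eight intersections. Therefore
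\begin{enumerate}[label=(\roman*), start=3]
\item these two graphs meet only at those four points, each time with multiplicity exactly $2$.
\end{enumerate}

For $w\in V$, let $P_w=(w,p_w)\in\CPo\times C$, where $p_w$ is the unique point with $u(p_w)=w^*$. By (i)--(iii), the curves $B_v=\{u(p)=r_v(x)\}$ are smooth and pairwise disjoint away from the six points $P_w$. Let $Y$ be the blow-up at these points.

By (ii), the curves through $P_w$ are the five $B_v$ with $v\neq w$. Choose local coordinates $x$, $y$ and $s$ centered at $w$, $w^*$ and $p_w$, in which $u$ is given by $y=s^2$. In these coordinates $r_v(x)=x^2\rho_v(x)$. By (i), $\rho_v$ has at most a simple zero at $0$, and by (iii), the five numbers $\rho_v(0)$ are distinct. The equation of $B_v$ is
\[ s^2=x^2\rho_v(x), \]
so $B_v$ has multiplicity $2$ at $P_w$, and $\sum_v B_v$ has multiplicity $10$. In the chart $s=xz$ of the blow-up, the proper transform of $B_v$ is
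\[ z^2=\rho_v(x). \]
Along the exceptional curve $x=0$ these five curves are smooth, because the zeros of the $\rho_v$ there are simple, and disjoint, because the $\rho_v(0)$ are distinct. The one point of the exceptional curve outside this chart is the node of the fiber. It is the origin of the chart $x=sx'$, where the proper transform $1=(x')^2\rho_v(sx')$ avoids it.

So Proposition~\ref{cover} applies with $d=24$, $n=6$ and all $m_i=10$. It yields a genus--$g$ holomorphic Lefschetz fibration $X_0\to\CPo$, which is spin with $\Arf(X_0)=1$, and
\[ \sigma(X_0)=-12\cdot 24+6\,(50-2)=0. \qedhere \]
\end{proof}

\subsection{A spin fibration with signature $-16$} \label{SecSixteen} \

Now take $r_j(x)=j\,(x+1/x)$ for $j=1,\dots,6$, and choose $u\colon C\to\CPo$, with $C$ again of genus $\gamma$, to be unbranched over $0$, $\infty$ and the critical values $\pm2j$ of the $r_j$. Then each $B_j$ is smooth. Two of these curves meet only where $x+1/x$ and $u(p)$ are both $0$ or both $\infty$, which happens at eight points. Near such a point, $\xi=(x+1/x)^{\pm1}$ and $\eta=u^{\pm1}$ are local coordinates, the fiber is $\xi=0$, and the $B_j$ are the six distinct lines $\eta=j^{\pm1}\xi$. One blow-up separates them from each other and from the proper transform of the fiber.

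So Proposition~\ref{cover} applies with $d=12$, $n=8$ and all $m_i=6$. It yields a Lefschetz fibration $X_{-16}$ of the same genus $g=2\gamma+5$, which is spin with $\Arf(X_{-16})=1$, and
\[ \sigma(X_{-16})=-12\cdot 12+8\,(18-2)=-16. \]

\section{Proof of Theorem~A} \label{sec:proof}

Fix an odd $g\geq 9$ and an integer $\sigma$, divisible by $16$ in the spin case. We first realize $\sigma$ by an achiral fibration, which is easy because mirrors are allowed. We then use copies of $X_0$ to remove the negative critical points and to kill the fundamental group. All vanishing cycles below are non-separating; for $X_0$ and $X_{-16}$ this follows from \ref{S1}. In the spin case every fibration below is spin with Arf invariant $1$, and every gluing map is chosen to match the quadratic forms, so that Lemma~\ref{gluing} preserves this property.

\medskip
\noindent\underline{\textit{Achiral fibrations with any signature}}:\,
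If $\sigma=0$, start with $X_0$. In the spin case with $\sigma\neq 0$, take a fiber sum of $|\sigma|/16$ copies of $X_{-16}$ or of its mirror, matching the quadratic forms by \ref{S2}.

In the non-spin case it likewise suffices to find an achiral fibration with signature $1$. The lantern relation gives one \cite{EndoNagami}, as follows. Embed a four-holed sphere in $\Sigma_g$ with connected complement. Its boundary curves $\delta_i$ and three interior curves $c_i$ satisfy the relation
\[ t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}=t_{c_1}t_{c_2}t_{c_3} \]
among right-handed Dehn twists \cite[\S5.1]{FarbMargalit}. The two sides prescribe Lefschetz fibrations $W_\delta$ and $W_c$ over the disk with isomorphic boundaries. Each is obtained from $D^2\times\Sigma_g$ by attaching $2$--handles along the vanishing cycles, and in each the fiber class pairs trivially with all of $H_2$. In $H_1(\Sigma_g;\Q)$, the only relation among the $\delta_i$ is that their sum vanishes. So $H_2(W_\delta;\Q)$ is spanned by the fiber and by the sphere of square $-4$ formed from the four-holed sphere and the cores of the four handles. Thus $\sigma(W_\delta)=-1$. The classes of the $c_i$ are, up to sign, $\delta_1+\delta_2$, $\delta_2+\delta_3$ and $\delta_1+\delta_3$, which are linearly independent. So $H_2(W_c;\Q)$ is spanned by the fiber, and $\sigma(W_c)=0$. Gluing $W_c$ to the mirror of $W_\delta$ gives an achiral fibration over $S^2$ with signature $1$ and non-separating vanishing cycles.

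\medskip
\noindent\underline{\textit{Removing the negative critical points}}:\,
Let $c$ be the vanishing cycle of a negative critical point, and let $c'$ be a vanishing cycle of $X_0$. Both are non-separating, so an orientation-preserving diffeomorphism $\phi$ of the fibers takes $c$ to $c'$. In the spin case, \ref{S1} and Lemma~\ref{matching} let us choose $\phi$ to match the quadratic forms as well. Glue in $X_0$ by Lemma~\ref{gluing}(b). This removes one negative critical point, adds only positive ones, and does not change the signature. After finitely many steps we have a Lefschetz fibration with signature $\sigma$.

\medskip
\noindent\underline{\textit{Simple-connectivity and spin type}}:\,
Fix a regular fiber $F$ and a standard system of curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ on it. In the spin case choose them so that $q=1$ on all $2g$ curves. This is possible by \ref{S2}, since the form with these values has Arf invariant $g\equiv 1 \pmod 2$. For each of these curves, take a fiber sum with $X_0$ along a fiber near $F$, using a gluing map that sends the curve to a vanishing cycle of $X_0$; in the spin case, take the map from Lemma~\ref{matching}. The resulting fibration still has signature $\sigma$, and all $\alpha_i,\beta_i$ are now vanishing cycles. The group $\pi_1(F)$ surjects onto the fundamental group of the total space and is normally generated by these curves. Hence the total space is simply-connected.

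In the non-spin case, take one more such fiber sum to create a vanishing cycle homologous to $\alpha_1+\alpha_2$. No quadratic form equals $1$ on all of $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$, so by \ref{S1} the total space is not spin.

\medskip
\noindent\underline{\textit{Remaining properties}}:\,
For $k\geq 1$, let $Z_k$ be a fiber sum of the fibration just obtained with $k$ further copies of $X_0$. It retains the vanishing cycles above, so it is simply-connected, with signature $\sigma$ and the required spin type. Its Euler characteristic is $4-4g$ plus the number of critical points, which increases with $k$. So the $Z_k$ are pairwise non-homeomorphic. They are relatively minimal because all vanishing cycles are non-separating, and symplectic by Gompf's theorem \cite[Theorem~10.2.18]{GompfStipsicz}, since $g\geq 2$. Finally, Usher \cite[Corollary~1.2]{Usher} proved that a fiber sum of two relatively minimal symplectic Lefschetz fibrations over $S^2$ of positive genus is minimal, provided neither is the projection $\Sigma_g\times S^2\to S^2$. Each $Z_k$ is such a sum, and Theorem~A follows. \qed

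\medskip
\begin{remark}
The signature of $X_0$ can be checked by counting nodes. Each $r_v$ takes a branch value of $u$ at $4(2\gamma+2)$ points, counted with multiplicity. The blow-ups absorb $10$ of these, and the other $8\gamma-2$ are tangencies of $B$ with the fibers. So $X_0$ has $6(8\gamma-2)+12=48\gamma$ nodes, and $\eu(X_0)=40\gamma-16$. On the other hand $K_{X_0}^2=8\,\Theta^2=80\gamma-32=2\,\eu(X_0)$, as signature zero requires. In genus $9$ there are $96$ nodes, twice as many as in the example of \cite{BaykurHamada}. The small size and explicit monodromy of that example matter for the applications to exotic $4$--manifolds given there, which we do not address.
\end{remark}

\begin{remark} \label{Holomorphic}
Baykur and Hamada ask whether holomorphic Lefschetz fibrations over $\CPo$ can have arbitrary signature; the signature zero fibration of \cite{BaykurHamada} is not holomorphic. Theorem~B gives signature zero in every odd genus $g\geq 9$. An example of much larger genus is already implicit in the work of Livn\'e \cite{Livne}. His $5$--fold cyclic cover of the elliptic modular surface of level $5$, branched along its $25$ sections, has a semistable fibration of genus $51$ over $\CPo$ and signature $5\cdot(-40)+\frac{24}{15}\cdot 125=0$. The gluings in the proof of Theorem~A are not holomorphic operations, so our argument leaves the question open for positive signatures.
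\end{remark}

\end{document}
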